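# A short proof of Fujita's criterion of spannedness on threefolds

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $M$ be a smooth complex projective threefold with canonical bundle $K$. We give a short proof of the main theorem of Fujita [**F**; (4.1)].

**Theorem.** *Let $B$ be a nef and big line bundle on $M$, and let $x\in M$. Assume that*

- *$BC\ge 3$ for every irreducible curve $C\ni x$,*
- *$B^2S\ge 7$ for every irreducible surface $S\ni x$,*
- *$B^3\ge 51$.*

*Then $K+B$ is spanned at $x$.*

Ein and Lazarsfeld [**EL**] proved this with $92$ in place of $51$. Fujita starts from their proof and estimates the ranks of the restriction maps to the exceptional plane over $x$. This requires a long case analysis of the valuations of that plane.

The simplest later treatments known to us are those of Kawamata [**Ka**; §3] and Helmke [**H1**], [**H2**]; see also the account in [**YZ**; §§2, 3]. They yield a different criterion, for ample $B$ with $BC\ge3$, $B^2S\ge9$ and $B^3>27$. They replace the case analysis by log canonical centers, but keep Fujita's estimate. One shows that the fixed part is a convex function of the prescribed multiplicity, bounds it by a supporting line, integrates the resulting bound for the ranks, and optimizes over the line. The recent theorems [**Ha**], [**O**] on $K+mL$ hold in every dimension, but on threefolds they need $m\ge4$ at least, and they do not contain the statement above.

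The point of this note is that the estimate of the ranks is unnecessary, and with it go the convexity, the integral and the optimization. It is enough to count parameters twice, using
$$51>(7/2)^3+2^3 .$$
We first impose multiplicity $7/2$ at $x$. If the fixed part is small at $x$, a general member is a good divisor to start from. If it is large, we spend the remaining parameters on giving the moving part multiplicity $2$. That a large fixed part helps to raise the multiplicity is Fujita's idea; the simplification lies in this way of using it.

We then cut a log canonical center down to the point $x$. This induction is due to Helmke [**H1**; Proposition 3.2] and Ein [**E**; §4], after Angehrn and Siu [**AS**]. We prove it in full, deriving it from the subadditivity of log canonical thresholds. No result of [**EL**] or [**F**] is used.

In §1 we fix notation and collect the general facts needed. The count is in §2, and the induction in §3. In §4 we put them together and add some remarks.

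## §1. Places and thresholds

**(1.1)** Throughout, $M$, $B$ and $x$ are as in the Theorem, and $\mathfrak m$ is the ideal sheaf of $x$.

A *place* $P$ is a prime divisor on a smooth birational model $\pi:Y\to M$, identified with its valuation $v_P$. Its *locus* is $\pi(P)$. For an effective $\mathbb Q$-divisor $\Delta$ on $M$, put
$$a_\Delta(P)=1+v_P(K_{Y/M})-v_P(\Delta).$$
We say that $\Delta$ is *lc* (resp. *klt*) at a point if $a_\Delta(P)\ge0$ (resp. $>0$) for every place whose locus contains that point. Both conditions are open. Since $a_\Delta(P)$ is affine in $\Delta$ and $a_0(P)>0$, the divisor $(1-\epsilon)\Delta$ is klt wherever $\Delta$ is lc, for $0<\epsilon\le1$.

If $\Delta$ is lc at $x$, a *center* of $\Delta$ will mean a subvariety through $x$ which is the locus of a place with $a_\Delta(P)=0$.

**(1.2)** Let $\Delta$ be lc at $x$. The *threshold* of a nonzero ideal $\mathfrak a\subset\mathfrak m$ is
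$$\lambda_\Delta(\mathfrak a)=\min_P\ \frac{a_\Delta(P)}{v_P(\mathfrak a)},$$
where $P$ runs over the places with $v_P(\mathfrak a)>0$ whose locus contains $x$. The minimum is attained by a divisor on any log resolution of $\Delta$ and $\mathfrak a$. Clearly $\lambda_\Delta(\mathfrak m^n)=\lambda_\Delta(\mathfrak m)/n$, and $\lambda_\Delta(I_W)=0$ for the ideal $I_W$ of a center $W$.

The same formula defines $\lambda_\Delta(H)$ for an effective $\mathbb Q$-divisor $H$ through $x$. The divisor $\Delta+\lambda_\Delta(H)H$ is lc at $x$, and the locus of a place attaining the minimum is a center of it.

**(1.3)** Besides asymptotic Riemann–Roch and Serre's theorems, we use the following standard facts.

1) (Nadel vanishing, [**L**; 9.4.8].) *If $\Delta$ is effective and $B-\Delta$ is ample, then $H^1(M,\mathcal O(K+B)\otimes\mathcal J(\Delta))=0$.* The zero set of the multiplier ideal $\mathcal J(\Delta)$ is the set where $\Delta$ is not klt. Hence $K+B$ is spanned at every isolated point of this set.

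2) (Kollár–Shokurov connectedness, [**Ka**; 1.4].) *Let $\pi:Y\to M$ be birational, with $Y$ smooth and projective. Let $\Theta$ be a $\mathbb Q$-divisor on $Y$ with simple normal crossing support and $\pi$-exceptional negative part, such that $-(K_Y+\Theta)$ is $\pi$-nef. Then the union of the components of $\Theta$ with coefficient $\ge1$ meets $\pi^{-1}(x)$ in a connected set.*

3) (Normality of minimal centers, [**Ka**; 1.6].) *If $\Delta$ is lc at $x$, a center of least dimension is normal at $x$.* We need this only for curves.

4) (Bertini.) *If $\Delta$ is lc on an open set $U$, and $H$ is a general member of a linear system with base locus $Z$, then $\Delta+H$ is lc on $U\setminus Z$.* This is the usual Bertini theorem on a log resolution of $\Delta$.

**(1.4)** The next inequality is known: see [**DK**] for $\Delta=0$, and the summation formulas of [**Mu**], [**T**]. We include a proof.

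**Lemma.** *If $\Delta$ is lc at $x$ and $\mathfrak a_1,\mathfrak a_2\subset\mathfrak m$ are nonzero ideals, then*
$$\lambda_\Delta(\mathfrak a_1+\mathfrak a_2)\le\lambda_\Delta(\mathfrak a_1)+\lambda_\Delta(\mathfrak a_2).$$

*Proof.* Put $\mathfrak a_0=\mathfrak a_1+\mathfrak a_2$, and let $\pi:Y\to M$ be a log resolution of $\Delta$ and the three ideals. The thresholds are minima over finitely many divisors on $Y$. So we may replace $\Delta$ by $(1-\epsilon)\Delta$ and let $\epsilon\to0$ at the end. Thus we assume that $\Delta$ is klt at $x$.

Write $\lambda_i=\lambda_\Delta(\mathfrak a_i)$ and $\mathfrak a_i\mathcal O_Y=\mathcal O_Y(-G_i)$. Since $\mathfrak a_0=\mathfrak a_1+\mathfrak a_2$, the divisors $G_1-G_0$ and $G_2-G_0$ are effective and disjoint.

Let $T$ be the set of prime divisors $P$ on $Y$ which meet $\pi^{-1}(x)$ and satisfy
$$a_\Delta(P)\le\lambda_1v_P(\mathfrak a_1)+\lambda_2v_P(\mathfrak a_2).$$
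Each $-G_i$ is $\pi$-nef, so (1.3;2) applies to $\Theta=\pi^*\Delta-K_{Y/M}+\lambda_1G_1+\lambda_2G_2$. Hence the union of the members of $T$ meets $\pi^{-1}(x)$ in a connected set.

For $i=1,2$, take $P_i\in T$ attaining $\lambda_i$. If $P_i$ is not a component of $G_i-G_0$, then $v_{P_i}(\mathfrak a_0)=v_{P_i}(\mathfrak a_i)$, so $\lambda_0\le\lambda_i$ and we are done. Otherwise $T$ contains a component of each of the disjoint divisors $G_1-G_0$ and $G_2-G_0$. By connectedness, some $P\in T$ is a component of neither. The three numbers $v_P(\mathfrak a_i)$ then coincide, and
$$0<a_\Delta(P)\le(\lambda_1+\lambda_2)\,v_P(\mathfrak a_0).$$
Therefore $\lambda_0\le\lambda_1+\lambda_2$. ∎

## §2. Counting twice

**(2.1) Lemma.** *There is an effective $\mathbb Q$-divisor $D$ such that $B-D$ is ample and one of the following holds:*

*1) $\operatorname{mult}_xD>\frac72$, and $t\operatorname{mult}_xS<\frac73$ for every component $S$ of $D$ with coefficient $t\ge1$.*

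*2) $\operatorname{mult}_xD>\frac{13}3$.*

*Proof.* For a large even integer $k$, let $V\subset H^0(M,kB)$ be the space of sections vanishing to order $>7k/2$ at $x$. We have $h^0(kB)=B^3k^3/6+O(k^2)$ and $51-(7/2)^3=65/8>2^3$. Hence
$$\dim V\ \ge\ \frac{65}8\cdot\frac{k^3}6-O(k^2)\ >\ \binom{2k+3}3=\dim\mathcal O_M/\mathfrak m^{2k+1}.\tag{$*$}$$
Let $F$ be the fixed divisor of the linear system $|V|$. We choose a member $F+R$ of $|V|$ as follows.

If $\operatorname{mult}_xF<7k/3$, take a general member. By Bertini's theorem, $R$ is reduced and has no component in common with $F$. Thus $(F+R)/k$ satisfies 1), and its components outside $F$ have coefficient $1/k$.

If $\operatorname{mult}_xF\ge7k/3$, consider the linear map $V\to\mathcal O_M/\mathfrak m^{2k+1}$ given by trivializing $B$ at $x$ and dividing by a local equation of $F$. By $(*)$ it has a nonzero kernel. So we can take $\operatorname{mult}_xR>2k$, and $(F+R)/k$ satisfies 2).

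Since $B$ is big, there is an effective $\mathbb Q$-divisor $N$ with $B-N$ ample. For a small rational $\epsilon>0$, put $D=(1-\epsilon)(F+R)/k+\epsilon N$. Then $B-D\sim_{\mathbb Q}\epsilon(B-N)$ is ample. The strict inequalities persist, and in the first case the components outside $F$ still have coefficient $<1$. ∎

## §3. Cutting down a center

**(3.1) Proposition.** *Let $\Delta$ be an effective $\mathbb Q$-divisor which is lc but not klt at $x$, and let $W$ be a center of least dimension. Suppose that there are rational numbers $0<b<1$ and $0\le\rho\le3$ such that*

*1) $bB-\Delta$ is ample,*

*2) $\lambda_\Delta(\mathfrak m)\le\rho(1-b)$,*

*3) $\rho^2\operatorname{mult}_xW\le7$ if $W$ is a surface.*

*Then $K+B$ is spanned at $x$.*

We prove this by induction on $w=\dim W$. Fix a neighborhood $U$ of $x$ on which $\Delta$ is lc.

**(3.2)** Suppose that $w=0$. The class $A=B-\Delta$ is ample. Take $k\ge2$ such that $kA$ is integral and $\mathfrak m\otimes\mathcal O(kA)$ is spanned, and let $H$ be the divisor of a general section of this sheaf. For a small rational $\epsilon>0$, put
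$$\Delta'=(1-\epsilon)\Delta+\tfrac1kH .$$
Then $B-\Delta'\sim_{\mathbb Q}(1-\frac1k)A+\epsilon\Delta$ is ample.

The divisor $\Delta'$ is a convex combination of $\Delta+H$, $\Delta$ and $0$, the last with weight $\epsilon$. So it is klt on $U\setminus\{x\}$ by (1.3;4). On the other hand, a place $P$ with locus $x$ and $a_\Delta(P)=0$ satisfies
$$a_{\Delta'}(P)=\epsilon v_P(\Delta)-\tfrac1k v_P(H)<0 .$$
Hence $K+B$ is spanned at $x$ by (1.3;1).

**(3.3)** Suppose that $w=1$ or $2$. Then
$$B^wW\ge\rho^w\operatorname{mult}_xW .$$
For a surface this follows from (3.1;3). For a curve it holds because $\rho\le 3$ and $W$ is smooth at $x$ by (1.3;3).

Now put $A=bB-\Delta$ and $L=B+A$. Both are ample, and $L^wW>B^wW$. Let $k$ be large and divisible, and put $n=\lfloor\rho k\rfloor+1$. We have
$$h^0(W,kL)=\frac{L^wW}{w!}k^w+O(k^{w-1}),\qquad
\dim\mathcal O_W/\mathfrak m^n\mathcal O_W=\frac{\rho^w\operatorname{mult}_xW}{w!}k^w+O(k^{w-1}).$$
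So there is a nonzero section $\psi$ of $\mathfrak m^n\mathcal O_W(kL)$. Its zero set $Z\subset W$ has dimension $<w$.

Consider the sections of $kL$ on $M$ whose restriction to $W$ is a scalar multiple of $\psi$. By Serre's theorems, $\psi$ extends to $M$ and $I_W\otimes\mathcal O(kL)$ is spanned. Hence these sections form a linear system with base locus $Z$. Let $H$ be a general member. Its local equations lie in
$$\mathfrak a=I_W+\mathfrak m^n .$$

**(3.4)** Put
$$\gamma=\lambda_\Delta(H),\qquad \Delta'=\Delta+\gamma H,\qquad b'=b+k\gamma .$$
Then $\Delta'$ is lc but not klt at $x$. We check that the induction hypothesis applies to $\Delta'$, $b'$ and $\rho$.

Write $d=\lambda_\Delta(\mathfrak m)$. Since $\lambda_\Delta(I_W)=0$, (1.4) gives $\lambda_\Delta(\mathfrak a)\le d/n$. Let $P$ be a place attaining $\lambda_\Delta(\mathfrak a)$. As $v_P(H)\ge v_P(\mathfrak a)>0$, we have
$$0\le a_{\Delta'}(P)\le\Big(\frac dn-\gamma\Big)v_P(\mathfrak a).$$
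Thus $n\gamma\le d\le\rho(1-b)$. Since $n>\rho k$, this gives $k\gamma<1-b$. In particular $b'<1$ and $\gamma<1$.

Since $v_P(\mathfrak a)\le nv_P(\mathfrak m)$, the same inequality gives
$$\lambda_{\Delta'}(\mathfrak m)\le d-n\gamma\le\rho(1-b)-\rho k\gamma=\rho(1-b').$$
Moreover $b'B-\Delta'\sim_{\mathbb Q}(1-k\gamma)A$ is ample. So (3.1;1) and (3.1;2) hold.

Finally, let $Q$ be a place attaining $\lambda_\Delta(H)$. Its locus $W'$ is a center of $\Delta'$, and
$$a_{\Delta+H}(Q)=(\gamma-1)v_Q(H)<0 .$$
But $\Delta+H$ is lc on $U\setminus Z$ by (1.3;4), so $W'\subset Z$. Hence $\Delta'$ has a center of dimension $<w\le2$, and (3.1;3) is vacuous for $\Delta'$. This completes the induction. ∎

## §4. Conclusion and remarks

**(4.1)** *Proof of the Theorem.* Take $D$ as in (2.1). Put $\sigma=\frac72$ in case 1) and $\sigma=\frac{13}3$ in case 2), so that $\operatorname{mult}_xD>\sigma$. Let
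$$b=\lambda_0(D),\qquad\Delta=bD,\qquad u=\operatorname{mult}_x\Delta .$$
Then $\Delta$ is lc but not klt at $x$, and $bB-\Delta$ is ample. The exceptional divisor of the blow-up at $x$ shows that $0\le\lambda_\Delta(\mathfrak m)\le3-u$. Hence $0<b<u/\sigma<1$, and (3.1;2) holds with
$$\rho=\frac{3-u}{1-u/\sigma}.$$
This expression decreases from $3$ to $0$ as $u$ goes from $0$ to $3$. In particular $0\le\rho\le3$.

It remains to check (3.1;3). We may assume $u<3$, since otherwise $\rho=0$. Let $W$ be a surface which is a center of $\Delta$, and put $m=\operatorname{mult}_xW$. Its coefficient in $\Delta$ is $1$, so $u\ge m$. Its coefficient in $D$ is $1/b>1$, so in case 1) we have $m/b<\frac73$, and therefore $u>\frac72b>\frac32m$. As $u<3$, only three possibilities are left:

| $\sigma$ | $m$ | $u\ge$ | $\rho\le$ | $m\rho^2\le$ |
|:-:|:-:|:-:|:-:|:-:|
| $7/2$ | $1$ | $3/2$ | $21/8$ | $441/64$ |
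| $13/3$ | $1$ | $1$ | $13/5$ | $169/25$ |
| $13/3$ | $2$ | $2$ | $13/7$ | $338/49$ |

Each entry of the last column is less than $7$. So $K+B$ is spanned at $x$ by (3.1). ∎

**(4.2) Corollary** ([**F**; (4.2)]). *If $L$ is an ample line bundle on $M$ with $L^3\ge2$, then $K+3L$ is spanned.*

Indeed, $B=3L$ satisfies the hypotheses of the Theorem at every point.

**(4.3)** *Remark.* If one does use Fujita's estimate of the ranks, in the form found in [**H2**] and [**YZ**; §3], then *the Theorem holds with $B^3\ge33$*. Convexity is still not needed.

Let $V_j\subset H^0(M,kB)$ be the space of sections vanishing to order $\ge j$ at $x$. When $V_j\ne0$, let $f_j$ be the multiplicity at $x$ of its fixed divisor. Dividing by an equation of that divisor embeds $V_j/V_{j+1}$ in the space of ternary forms of degree $j-f_j$.

Suppose that $2f_j\ge5j-13k$ for every $j>3k$ with $V_j\neq0$. Then $j-f_j\le(13k-3j)/2$ for these $j$, and summing gives
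$$h^0(kB)\le\frac{k^3}6\left(27+\int_3^{13/3}3\Big(\frac{13-3y}2\Big)^2dy\right)+O(k^2)=\frac{97}3\cdot\frac{k^3}6+O(k^2).$$
This is impossible for large $k$, since $97/3<33$.

So $2f_j<5j-13k$ for some $j>3k$ with $V_j\ne0$. Take a general member of $|V_j|$ and proceed as in (2.1). We get an effective $D$ with $B-D$ ample and $q=\operatorname{mult}_xD>3$, such that $2t\operatorname{mult}_xS<5q-13$ for every component $S$ with coefficient $t\ge1$.

Define $b$, $\Delta$ and $u$ as in (4.1), and put $\rho=(3-u)/(1-b)$. Since $3b<u\le 3$, we have $b<1$ and $0\le\rho<3$. If a center is a surface of multiplicity $m$ at $x$, then $m\le u\le3$ and $2m<5u-13b$. Hence
$$13(1-b)>5(3-u)+2(m-1)\ge(2m+3)(3-u),$$
where the last step uses $3-u\le1$ when $m\ge2$. Thus $m\rho^2<169m/(2m+3)^2$, which is less than $7$ for $m=1,2,3$. Now (3.1), whose proof does not use the bound on $B^3$, applies.
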